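\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\veceta{{\boldsymbol{\eta}}}
\newcommand\w{{\mathbf w}}
\newcommand\p{{\mathbf p}}
\newcommand\x{{\mathbf x}}
\newcommand\va{{\mathbf a}}
\newcommand\vc{{\mathbf c}}
\newcommand\J{{\mathcal J}}
\newcommand\F{{\mathcal F}}
\newcommand\E{{\mathcal E}}
\newcommand\B{{\mathcal B}}
\newcommand\D{{\mathcal D}}
\newcommand\G{{\mathcal G}}
\newcommand\eps{{\varepsilon}}

\title{The nucleolus is harder than the least core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The least core and the nucleolus divide the value of a coalitional game so as
to discourage deviations. The least core can be computed in polynomial time
whenever one can find a coalition of largest deficit under a given payoff
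vector. Faigle, Kern and Kuipers (2001) showed that for some games this
subroutine also yields the nucleolus, and Elkind and Pasechnik (2008) proposed
a general framework that obtains the nucleolus from the $n$ largest deficits
and their multiplicities. In this paper, we show that neither subroutine
suffices in general. We construct proper simple games in which a largest
deficit is easy to find, yet the nucleolus is NP-hard to approximate within any
constant additive error below $1/4$; a black-box algorithm needs
$2^{n/2}/n^{O(1)}$ calls to the subroutine. The constant $1/4$ is optimal.
Exact computation is already intractable for games defined by the common bases
of two matroids. We also refute the meta-theorem of Elkind and Pasechnik, and
replace it by an equivalence: for any class of games, the nucleolus is
tractable under explicit increases of coalition values if and only if one can
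efficiently find a largest deficit outside a given linear subspace.
\end{abstract}

\section{Introduction}
When a group of agents earns a joint profit, any proposed division is likely to
leave some subgroups with less than they could earn alone. Coalitional game
theory measures the grievance of such a subgroup by its {\em deficit}, and looks
for divisions under which the deficits are small. The {\em least core} consists
of the divisions that minimize the largest deficit. The {\em nucleolus} is the
unique division that goes on to minimize the second largest deficit, then the
third, and so on. As there are exponentially many coalitions, the computational
study of these concepts concerns games with a compact description, such as
voting games, flow games and matching games.

For the least core there is a general method. Suppose that we have a
{\em deficit oracle}, i.e., a procedure that takes a payoff vector and returns a
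coalition of largest deficit. (This task is also known as the minimum excess
problem.) Then the ellipsoid method finds a point of the least core in
polynomial time. Faigle, Kern and Kuipers~\cite{FKK01} showed that the same
oracle does considerably more: it yields a point that lies both in the least
core and in the prekernel, and this point is the nucleolus for several classes
of games, including convex games.

Their work leaves a basic question: does a deficit oracle always yield the
nucleolus? The evidence has been encouraging. For one class of games after
another, an algorithm for the largest deficit has been followed by an algorithm
for the nucleolus, and the familiar hardness results concern classes in which
the largest deficit is itself hard to find. Elkind and Pasechnik~\cite{EP}
proposed a general theorem of this kind, which assumes a stronger oracle that
reports the $n$ largest distinct deficits and counts the coalitions attaining
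them. Their argument turned out to have a gap (see Section~\ref{sec:relwork}),
which left the status of this meta-theorem unclear.

In this paper, we answer the question in the negative. The answer remains
negative for voting rules, i.e., proper simple games, and even if we ask only
for a crude approximation.

\begin{theorem}\label{thm:main}
For every $\delta>0$ there is a class of proper simple games, each specified by
a graph, with the following properties.
\begin{itemize}
\item[(a)] A deficit oracle can be implemented in polynomial time, and the least
core is an explicit simplex that depends only on the number of players.
\item[(b)] It is NP-hard to find a vector that is within $1/4-\delta$ of the
nucleolus in every coordinate.
\end{itemize}
Moreover, a randomized algorithm that attains this accuracy on all $n$-player
proper simple games given by a deficit oracle needs $2^{n/2}/n^{O(1)}$ oracle
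calls, for infinitely many $n$. On the other hand, accuracy $1/4$ can be attained
for every simple game with $n$ calls.
\end{theorem}

The algorithm of accuracy $1/4$ checks for veto players and, if there are none,
outputs the constant vector $(1/4,\dots,1/4)$. Thus, in the worst case, a deficit
oracle gives no advantage over this trivial guess. The idea of the proof is that
the nucleolus depends heavily on the {\em second} largest deficit value, and the
coalitions that attain it can be hidden between two layers of coalitions that are
easy to find.

We complement Theorem~\ref{thm:main} with three further results. First, the
separation occurs within a classical problem of combinatorial optimization: the
nucleolus is intractable for games in which a coalition wins if it contains a
common basis of two matroids (Theorem~\ref{thm:matroid}). Second, the meta-theorem
of~\cite{EP} is false unless P${}={}$NP, and as a black-box statement it is false
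unconditionally, even if $n$ deficits are replaced by $n^c$
(Theorem~\ref{thm:count}). Third, we identify the subroutine that is actually
needed. Finding a largest deficit outside a given subspace is known to be
sufficient for computing the nucleolus; we show that it is also necessary, as
soon as a few coalition values may be raised (Theorem~\ref{thm:equiv}).

Section~\ref{sec:relwork} reviews earlier work and Section~\ref{sec:prelim} fixes
the notation. The four theorems are proved in Section~\ref{sec:constr}, and
Section~\ref{sec:conclusion} lists some questions that remain open.

\section{Related work}\label{sec:relwork}
The nucleolus is due to Schmeidler~\cite{Sch}. It can be found by solving a
sequence of linear programs~\cite{Kop,MPS}, the first of which defines the least
core. Polynomial-time algorithms are known for convex games~\cite{FKK01},
matching games~\cite{KPT}, spanning connectivity games~\cite{ALPS}, simple flow
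games with public arcs~\cite{LXF} and matroid packing games~\cite{LXCF}, among
others. The problem is NP-hard for minimum spanning tree games~\cite{FKK98},
weighted voting games~\cite{EGGW}, general flow games~\cite{DFS} and $b$-matching
games~\cite{KTZ}. In each of the latter classes, implementing a deficit oracle is
NP-hard as well.

Our starting point is the paper of Elkind and Pasechnik~\cite{EP} on weighted
voting games, whose counting framework is summarized in its Theorem~5. Solymosi
observed that the linear programs used there are not guaranteed to produce the
nucleolus (see the account in~\cite{Pas}). Pashkovich~\cite{Pas} then gave a correct
pseudopolynomial algorithm for weighted voting games, which replaces counting by
a search for a coalition outside the span of those already fixed. K\"onemann and
Toth~\cite{KT} named this step {\em linear subspace avoidance}, and carried it out
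whenever the largest deficit is computed by a suitable dynamic program.

The closest negative results concern this intermediate step. Subspace avoidance
can make an easy optimization problem NP-hard~\cite{KT}, and Ebert and
Ellerbrock~\cite{EE} show that this happens for the deficit problem of monotone
games.\footnote{The preprint~\cite{EE} is described from memory. None of our proofs
depends on it.} Such results limit one method of computing the nucleolus. By
themselves they do not show that the nucleolus is hard, since a given game gives
rise to very special subspaces and payoff vectors.

We borrow several devices. Hiding a solution among deleted bases of a matroid
goes back to Lov\'asz~\cite{Lov} and to Jensen and Korte~\cite{JK}; H\"orsch et
al.~\cite{HIMOS} use such matroids to prove that a common basis of prescribed
parity is hard to find. The minimal winning coalitions of our simple games form
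a {\em cuboid} in the sense of Abdi et al.~\cite{ACGL}. The dynamic program in
Section~\ref{sec:count} follows the one in~\cite{EP}.

\section{Preliminaries and Notation}\label{sec:prelim}
A {\em coalitional game} $G=(I,\nu)$ has a set $I$ of $n$ players and assigns a
rational value $\nu(S)$ to each coalition $S\subseteq I$, with $\nu(\emptyset)=0$
and $\nu(I)\ge0$. It is {\em monotone} if adding players never decreases the value.
A {\em simple game} is a monotone game with values in $\{0,1\}$ and $\nu(I)=1$; its
coalitions of value $1$ are {\em winning}, and the others are {\em losing}. A simple
game is {\em proper} if every two winning coalitions intersect. A {\em veto player}
is a player $i$ such that $I\setminus\{i\}$ is losing.

For a vector $\p$ we write $p(S)=\sum_{i\in S}p_i$, and $\chi_S$ denotes the
characteristic vector of $S$. The {\em deficit} of $S$ under $\p$ is
$d(\p,S)=\nu(S)-p(S)$. As in~\cite{EP,Pas}, an {\em imputation} is a vector $\p\ge0$
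with $p(I)=\nu(I)$. (Requiring $p_i\ge\nu(\{i\})$ instead would not change the
nucleolus of any of our hard instances.) The {\em core} consists of the imputations
with no positive deficit, and the {\em least core} of those that minimize the largest
deficit. The {\em nucleolus} $\veceta$ is the imputation whose list of all $2^n$
deficits, sorted in non-increasing order, is lexicographically smallest. It exists
and is unique~\cite{Sch}. It lies in the least core, and in the core if the core is
non-empty. We will locate it by means of the following observation.

\begin{lemma}\label{lem:compare}
Let $\p$ be an imputation, and let $\F\subsetneq2^I$ be a family of coalitions such
that $p(S)=\eta(S)$ for all $S\in\F$. Then
$\max_{S\notin\F}d(\veceta,S)\le\max_{S\notin\F}d(\p,S)$.
\end{lemma}
\begin{proof}
Suppose not, and let $z$ be the left-hand side. Every number larger than $z$ occurs
equally often as a deficit under $\p$ and under $\veceta$, while $z$ occurs more often
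under $\veceta$. Hence the sorted list of $\p$ is lexicographically smaller, a
contradiction.
\end{proof}

A {\em deficit oracle} accepts any $\p\in\mathbb Q^I$ and returns some coalition of
largest deficit, together with that deficit. For a simple game, one call reveals
$\nu(S)$: take $p_i=-2$ on $S$ and $p_i=2$ elsewhere. A {\em counting oracle of depth
$R$} accepts any $\p\in\mathbb Q^I$ and returns the $R$ largest distinct deficits (all
of them, if there are fewer) and the number of coalitions attaining each.

Randomized algorithms must succeed with probability at least $2/3$ on every input,
and we count their oracle calls in the worst case. Our black-box bounds rest on a
standard fact.

\begin{lemma}\label{lem:search}
Let $H$ be an unknown subset of a set of size $N$. A randomized algorithm that
distinguishes $H=\emptyset$ from $|H|=1$ needs at least $N/3$ tests of membership
in $H$.
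\end{lemma}
\begin{proof}
Suppose it makes at most $z$ tests. When $H=\emptyset$, some element is tested with
probability at most $z/N$. When $H$ consists of this element, the algorithm behaves in
the same way until it tests it. Hence $z/N\ge2/3-1/3$.
\end{proof}

\section{Constructions}\label{sec:constr}
This section is organized as follows. In Section~\ref{sec:paired}, we introduce a
family of simple games whose nucleolus is determined by a single integer $\gamma$. In
Section~\ref{sec:hide}, we choose games from this family so that a deficit oracle does
not help to find $\gamma$. Two settings of the parameters then give
Theorem~\ref{thm:main} (Section~\ref{sec:amplify}) and the result for matroids
(Section~\ref{sec:matroid}). Section~\ref{sec:count} treats counting oracles by a
separate construction, and Section~\ref{sec:equiv} proves the equivalence with
subspace avoidance, which applies to arbitrary games.

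\subsection{Computing the nucleolus of paired games}\label{sec:paired}
Let $\w=(w_1,\dots,w_m)$ be a vector of non-negative integers with sum $2q$, where $q$
is a positive integer. The {\em surplus} of a set $J\subseteq[m]=\{1,\dots,m\}$ is
$s(J)=w(J)-q$. For a family $\J$ of subsets of $[m]$, let $\J_0$ consist of its members
of surplus zero. We call $\J$ {\em admissible} if
\begin{itemize}
\item[(A1)] all members of $\J$ have non-negative surplus, and some member has positive
surplus;
\item[(A2)] $\J_0$ is non-empty, and every index belongs to exactly half of its members;
\item[(A3)] every $\vc\in\mathbb R^m$ such that $c(J)$ is constant on $\J_0$ is a multiple
of $\w$.
\end{itemize}
Let $\gamma$ be the smallest positive surplus of a member of $\J$.

The {\em paired game} $G(\J)$ has two players $e_i$ and $f_i$ for each $i\in[m]$. Every
set $J\subseteq[m]$ defines a {\em transversal}
\[
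T_J=\{e_i\mid i\in J\}\cup\{f_i\mid i\notin J\},
\]
and a coalition wins if and only if it contains $T_J$ for some $J\in\J$.

\begin{lemma}\label{lem:paired}
Let $\J$ be admissible. The least core of $G(\J)$ consists of the vectors $\p$ given by
\begin{equation}\label{eq:lc}
p_{f_i}=\varphi_i,\qquad p_{e_i}=\varphi_i+tw_i,\qquad\text{where }\
\varphi_1,\dots,\varphi_m,t\ge0\ \text{ and }\ \sum_{i=1}^m\varphi_i+tq=\frac12 .
\end{equation}
The nucleolus is
\begin{equation}\label{eq:nuc}
\eta_{f_i}=\frac{\gamma}{2(m\gamma+q)},\qquad
\eta_{e_i}=\frac{\gamma+w_i}{2(m\gamma+q)}\qquad(i=1,\dots,m).
\end{equation}
\end{lemma}
\begin{proof}
A vector of the form~\eqref{eq:lc} is an imputation and satisfies
$p(T_J)=1/2+t\,s(J)$, so its largest deficit is $1/2$. By (A2), under any imputation
the average of $p(T_J)$ over $J\in\J_0$ is $1/2$. Hence the largest deficit is always
at least $1/2$, and all vectors~\eqref{eq:lc} lie in the least core.

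Conversely, let $\p$ be in the least core. The averaging argument shows that
$p(T_J)=1/2$ for all $J\in\J_0$. Put $\varphi_i=p_{f_i}$ and $c_i=p_{e_i}-p_{f_i}$, so
that $p(T_J)=\sum_i\varphi_i+c(J)$. By (A3), $\vc=t\w$ for some $t$, and then
$\sum_i\varphi_i+tq=1/2$. A member of $\J$ with positive surplus shows that $t\ge0$.
This proves the first claim.

Let $\p^*$ be the vector~\eqref{eq:lc} with $t^*=1/(2(m\gamma+q))$ and
$\varphi_i^*=\gamma t^*$, and let $\F=\{T_J\mid J\in\J_0\}$. A winning coalition outside
$\F$ either equals some $T_J$ with $s(J)\ge\gamma$, or properly contains some $T_J$ with
$J\in\J$. Since $\p^*$ pays every player at least $\gamma t^*$, in both cases its deficit
under $\p^*$ is at most $1/2-\gamma t^*$. This number is positive, so it bounds the
deficits of losing coalitions as well.

The nucleolus has the form~\eqref{eq:lc} for some $t$ and $\varphi_i$, so it agrees with
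$\p^*$ on $\F$. By Lemma~\ref{lem:compare}, it pays every winning coalition outside $\F$
at least $1/2+\gamma t^*$. Applied to $T_J$ with $J\in\J$ and $s(J)=\gamma$, this gives
$t\ge t^*$. Applied to $T_J\cup\{f_i\}$ with $i\in J\in\J_0$, it gives
$\varphi_i\ge\gamma t^*$. Since $\sum_i\varphi_i+tq=1/2=m\gamma t^*+t^*q$, all of these
inequalities are equalities, and $\veceta=\p^*$.
\end{proof}

Thus the least core depends only on $\w$, whereas the nucleolus reveals $\gamma$.

\subsection{Hiding the smallest positive surplus}\label{sec:hide}
Fix constants $r\ge0$ and $\Gamma\ge2$, and let $k\ge\Gamma$. The index set $[m]$ is the
disjoint union of
\begin{itemize}
\item a set $A$ of three indices of weight $0$;
\item a set $U$ of $2k$ indices of weight $1$;
\item a set $V$, which is empty if $r=0$, and otherwise consists of $r$ indices of weight
$k$ and one further index $h$ of weight $rk$.
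\end{itemize}
In either case $q=(r+1)k$. Let $H$ be any family of $(k+1)$-element subsets of $U$. A set
$J\subseteq[m]$ with $|J\cap A|$ even is called
\begin{itemize}
\item {\em visible}, if $s(J)=0$ or $s(J)\ge\Gamma$;
\item {\em hidden}, if $s(J)=1$ and $J\cap U\in H$.
\end{itemize}
Let $\J(H)$ be the family of all visible and hidden sets, and write $G_H=G(\J(H))$.

\begin{lemma}\label{lem:adm}
The family $\J(H)$ is admissible and the game $G_H$ is proper. We have $\gamma=1$ if
$H\ne\emptyset$, and $\gamma=\Gamma$ if $H=\emptyset$.
\end{lemma}
\begin{proof}
Let $V_0=\{h\}$ if $r\ge1$, and $V_0=\emptyset$ otherwise. For $X\subseteq U$ we have
$s(V_0\cup X)=|X|-k$. Taking $|X|=k+\Gamma$ or $X\in H$ gives (A1) and the value of
$\gamma$.

A member of $\J_0$ is the union of an arbitrary even subset of $A$ and an arbitrary
subset of $U\cup V$ of weight $q$. Each index of $A$ lies in two of the four even
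subsets, and the subsets of $U\cup V$ of weight $q$ come in complementary pairs. This
proves (A2).

Suppose that $c(J)$ is constant on $\J_0$. Varying the even subset of $A$ shows that
$c_i+c_j=0$ for all distinct $i,j\in A$, so $\vc$ vanishes on $A$. Comparing the sets
$V_0\cup X$, where $X\subseteq U$ and $|X|=k$, shows that $\vc$ has a constant value $t$
on $U$. If $r\ge1$, comparing $\{h\}\cup X$ with $\{h,j\}$ gives $c_j=kt$ for each
$j\in V\setminus\{h\}$, and comparing it with $(V\setminus\{h\})\cup X$ gives $c_h=rkt$.
This proves (A3).

Finally, two disjoint winning coalitions would contain $T_J$ and $T_{[m]\setminus J}$ with
both $J$ and $[m]\setminus J$ in $\J(H)$. As $|A|=3$, these two sets cannot both meet $A$
in an even number of indices.
\end{proof}

The next lemma is the key step. It says that a payoff vector can favor a hidden set only
by essentially spelling it out.

\begin{lemma}\label{lem:oracle}
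A deficit oracle for $G_H$ can be implemented in polynomial time using at most
$(2k+1)^{\Gamma-2}$ tests of membership in $H$ per call.
\end{lemma}
\begin{proof}
Given $\p$, let $S_0$ be the set of players with negative payoff, and put
$c_i=\max(p_{e_i},0)-\max(p_{f_i},0)$. If $J\in\J(H)$ minimizes $c(J)$, then
$S_1=S_0\cup T_J$ is a cheapest winning coalition. Every losing coalition has deficit at
most $-p(S_0)$. Hence $S_1$ has the largest deficit if $1-p(S_1)\ge-p(S_0)$, and otherwise
$S_0$ is losing and has the largest deficit. It remains to minimize $c(J)$ over $\J(H)$.

Whether $J$ is visible depends only on $J\setminus U$ and $|J\cap U|$. There are $O(k)$
choices for these, and for each choice the best set is found by sorting $U$ by cost. So we
can find a cheapest visible set without consulting $H$.

Now suppose that a hidden set $J$ is strictly cheaper than all visible sets, and let
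$N=\{i\in U\mid c_i<0\}$. If $J$ contained an index of $U\setminus N$, removing it would
give a set of surplus $0$ that costs no more than $J$. If $J$ missed at least $\Gamma-1$
indices of $N$, adding $\Gamma-1$ of them would give a cheaper set of surplus $\Gamma$.
Both of these sets are visible, so neither case can occur. Therefore $J\cap U$ is obtained
from $N$ by deleting at most $\Gamma-2$ indices. There are at most $(2k+1)^{\Gamma-2}$ such
subsets of $U$. We test each one for membership in $H$, try all of the constantly many
choices of $J\setminus U$, and keep the cheapest member of $\J(H)$ that we have seen.
\end{proof}

It remains to choose $H$. For the NP-hardness results, the game is specified by a graph on
the vertex set $U$, and $H$ is the family of its cliques of size $k+1$. Membership in $H$ is
then easy to test, while deciding whether $H\ne\emptyset$ is NP-hard. Indeed, to decide
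whether a graph on $v$ vertices has a clique of size $z$, where $1\le z\le v$, pick any
$k\ge v$, add $k+1-z$ universal vertices, and then add isolated vertices until there are
$2k$ in total.

For the black-box results, $H$ is empty or has a single member. By Lemma~\ref{lem:search},
telling these cases apart takes at least
\begin{equation}\label{eq:tests}
\frac13\binom{2k}{k+1}=\frac{2^{n/2}}{n^{O(1)}}
\end{equation}
membership tests, since $n=2m=4k+O(1)$.

\subsection{Amplifying the gap}\label{sec:amplify}
We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose an integer $r\ge\max\{2,\,5/(4\delta)\}$, put $\Gamma=r^2$, and let $k\ge r^2+4$.
Then $m=2k+r+4$, so $2k\le m\le3k$. Part~(a) follows from
Lemmas~\ref{lem:paired}--\ref{lem:oracle}.

By~\eqref{eq:nuc}, the nucleolus pays the player $e_h$
\[
\eta_{e_h}=\frac{\gamma+rk}{2(m\gamma+(r+1)k)} .
\]
If $H\ne\emptyset$, then $\gamma=1$ and
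\[
\eta_{e_h}\ge\frac{rk}{2(r+4)k}>\frac12-\frac2r .
\]
If $H=\emptyset$, then $\gamma=r^2\le k$ and
\[
\eta_{e_h}\le\frac{(r+1)k}{4kr^2}\le\frac1{2r}.
\]
The two values differ by more than $1/2-5/(2r)\ge2(1/4-\delta)$. Hence an approximation
within $1/4-\delta$ decides whether $H$ is empty, which proves~(b). By
Lemma~\ref{lem:oracle}, each oracle call can be simulated by $n^{O(1)}$ membership tests,
so the bound on the number of calls follows from~\eqref{eq:tests}.

For the last claim, consider any simple game, and use $n$ calls to find its veto players.
If there are any, the core consists of the imputations that pay only veto players. Veto
players are interchangeable and the nucleolus is unique, so it divides the value equally
among them, and we output it exactly.

Suppose there are no veto players, and that $\eta_i>1/2$ for some $i$. Then
$I\setminus\{i\}$ has deficit $\eta_i>1/2$, while losing coalitions and coalitions
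containing $i$ have deficit below $1/2$. Transferring a small amount from $i$ equally to
the other players decreases the deficit of every winning coalition without $i$, and so
decreases the largest deficit. This is a contradiction. Thus $0\le\eta_i\le1/2$ for all
$i$, and the vector $(1/4,\dots,1/4)$ has accuracy $1/4$.
\end{proof}

\subsection{Realizing the games by matroids}\label{sec:matroid}
Consider two matroids on $I$ of positive rank that have a common basis. In their
{\em common basis game}, a coalition wins if it contains a common basis. Examples include
containing a perfect matching of a bipartite graph and containing a spanning arborescence
of a digraph. Weighted matroid intersection~\cite{Edm} provides a polynomial-time deficit
oracle for every such game, using only independence queries. Hence a point of the least
core can be found in polynomial time~\cite{GLS}.

\begin{theorem}\label{thm:matroid}
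A randomized algorithm that finds a vector within $\ell_1$-distance $1/20$ of the nucleolus
of a common basis game needs $2^{n/2}/n^{O(1)}$ independence queries, for infinitely many
$n$. There is a class of explicitly given matroids, with polynomial-time independence
tests, for which this task is NP-hard. Both statements hold even if the game is proper and
one of the two matroids is a partition matroid.
\end{theorem}
\begin{proof}
We start with a standard auxiliary fact. Call two sets {\em adjacent} if one is obtained
from the other by exchanging a single element.

\begin{lemma}\label{lem:delete}
Let $\B$ be the family of bases of a matroid, and let $\D\subsetneq\B$. Suppose that every
subset of the ground set that is adjacent to a member of $\D$ belongs to $\B\setminus\D$.
Then $\B\setminus\D$ is the family of bases of a matroid, whose independent sets are the
old independent sets other than the members of $\D$.
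\end{lemma}
\begin{proof}
Let $B,B'\in\B\setminus\D$ and $u\in B\setminus B'$. There is $v\in B'\setminus B$ such that
$B''=B-u+v\in\B$. If $B''\in\D$, then $B''\ne B'$, so $B'\setminus B$ contains an element
$v'\ne v$. The set $B-u+v'$ is adjacent to $B''$, and hence lies in $\B\setminus\D$. This
verifies the exchange axiom. Also, a proper subset of a member of $\D$ is contained in a set
adjacent to that member, so it remains independent.
\end{proof}

Take $r=0$, $\Gamma=2$ and $k\ge50$. The first matroid is the partition matroid whose bases
are all the transversals $T_J$. The second is the direct sum of the following two matroids.

On the $4k$ players with indices in $U$, start with the matroid whose bases are the
$2k$-element sets containing at most $k$ of the players $f_i$. (It is a truncation of a
partition matroid.) Delete the transversals corresponding to the sets $X\subseteq U$ with
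$|X|=k+1$ and $X\notin H$. A deleted set contains $k-1$ of the players $f_i$, so all sets
adjacent to it are bases.

On the six players with indices in $A$, start with the uniform matroid of rank $3$, and
delete the four transversals corresponding to odd subsets of $A$.

Two transversals are adjacent only if their index sets differ in exactly one index. Hence in
neither case are two deleted sets adjacent, and Lemma~\ref{lem:delete} applies. It also shows
that an independence query can be answered with at most one test of membership in $H$. The
common bases are exactly the sets $T_J$ with $J\in\J(H)$, so the common basis game is $G_H$.

Here $m=2k+3$ and $q=k$. By~\eqref{eq:nuc}, the players $e_i$ with $i\in U$ together receive
\[
\frac{2k}{3k+3}>\frac{13}{20}\quad\text{if }H\ne\emptyset,\qquad\qquad
\frac{3k}{5k+6}<\frac{12}{20}\quad\text{if }H=\emptyset .
\]
Both nucleoli sum to $1$, so their $\ell_1$-distance exceeds $1/10$. Therefore an
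approximation within $1/20$ decides whether $H$ is empty, and the theorem follows from the
two choices of $H$ in Section~\ref{sec:hide}.
\end{proof}

\subsection{Defeating the counting}\label{sec:count}
The meta-theorem of~\cite[Theorem~5]{EP} asserts that a polynomial-time counting oracle of
depth $n$ yields a polynomial-time algorithm for the nucleolus. The games $G_H$ do not refute
it, because under the equal division a counting oracle would reveal $|H|$. We need a game in
which a hidden coalition lies below {\em many different} deficits, whatever the payoff
vector.

\begin{theorem}\label{thm:count}
For every integer $c\ge1$ there is a class of monotone games with non-empty cores such that a
counting oracle of depth $n^c$ can be implemented in polynomial time, but it is coNP-hard to
decide whether the equal division is the nucleolus. A randomized algorithm that computes the
nucleolus of such games from the oracle alone needs $2^{\Omega(n/\log n)}$ calls, for
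infinitely many $n$.
\end{theorem}
\begin{proof}
Let $H\subseteq\{0,1\}^\ell$. For the first claim, $H$ is the set of satisfying assignments of
a given Boolean formula; for the second, it is an unknown set of size at most one. Let $b$ be
the least positive integer such that
\[
2^b\ge2R+2n^2,\qquad\text{where } n=2b\ell+2\ \text{ and }\ R=n^c .
\]
Then $b=O(\log\ell)$, so $2^b$ is polynomial in $\ell$.

\medskip\noindent{\em The game.}
Every player $i$ has a sign $a_i\in\{1,-1\}$. There are a positive player $e^+$, a negative
player $e^-$, and $\ell$ blocks $B_1,\dots,B_\ell$, each with $b$ positive and $b$ negative
players. The positive players of each block carry the tags $1,2,4,\dots,2^{b-1}$, and all other
players have tag $0$. Let $\tau(S)$ be the total tag of $S$, and put
\[
\eps(S)=D^{-1-\tau(S)},\qquad\text{where } D=2\,(n+1)!\,.
\]
These numbers have polynomially many bits. Each $y\in\{0,1\}^\ell$ defines a {\em candidate}
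$C_y=\{e^+\}\cup\bigcup_{j:\,y_j=1}B_j$, and $a(C_y)=1$.

The value of a coalition is $\nu(S)=4|S|-\pi(S)$, where $\pi(S)$ is a penalty. The {\em default}
penalty is $\eps(S)$ if $a(S)=0$, and $3+\eps(S)$ otherwise. There are three kinds of exceptions:
\begin{itemize}
\item[(1)] $\pi(S)=0$ if $S$ is $\emptyset$, $I$, a pair of players of opposite signs, or the
complement of such a pair;
\item[(2)] $\pi(\{u\})=\pi(I\setminus\{u\})=5/2$, where $u$ is a fixed positive player of $B_1$;
\item[(3)] $\pi(C_y)=2$ for all $y\in H$.
\end{itemize}
Let $\E$ be the family of coalitions in (1) and (2). It contains no candidate, and
$|\E|\le n^2/2+4<n^2$. Since $0\le\pi<4$, the game is monotone and the equal division
$\x=(4,\dots,4)$ is in the core.

\medskip\noindent{\em The nucleolus.}
By (1), a core imputation pays exactly $8$ to every pair of players of opposite signs. Hence
$\veceta=\x+t\va$ for some $t$. On this line the deficit of $S$ is $-\pi(S)-t\,a(S)$, so we can
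use Lemma~\ref{lem:compare} with $\F=\{S\mid a(S)=0\}$. If $H=\emptyset$, the largest deficit
outside $\F$ is $-5/2$ at $t=0$, and by (2) it is at least $-5/2+|t|$ in general. So
$\veceta=\x$. If $H\ne\emptyset$, the largest deficit outside $\F$ at $t=0$ is $-2$. It is attained
only by candidates, so it decreases for small $t>0$, and $\veceta\ne\x$. Thus $\x$ is the nucleolus
if and only if $H=\emptyset$.

It remains to implement the counting oracle in polynomial time with one test of membership in $H$
per call. Both claims then follow, the second by Lemma~\ref{lem:search} with $N=2^\ell$.

\medskip\noindent{\em The oracle.}
Given $\p$, let $g(S)=4|S|-p(S)$, so that $d(\p,S)=g(S)-\pi(S)$. Suppose first that all penalties
have their default values, which depend only on $a(S)$ and $\tau(S)$. Number the players
$1,\dots,n$. For each $i$ and each of the polynomially many pairs $(\alpha,\beta)$, consider the
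sets $S\subseteq\{1,\dots,i\}$ with $a(S)=\alpha$ and $\tau(S)=\beta$, and list the $R+n^2$ largest
distinct values of $g$ on these sets, with multiplicities. A list for $i$ is obtained by merging two
lists for $i-1$, one of them shifted by $g(\{i\})$. Subtracting the penalties from the final lists
and merging them gives a counting oracle of depth $R+n^2$ for the default game.

Let $C^*$ be the candidate that contains exactly the blocks with $g(B_j)>0$. It maximizes $g$ among
all candidates. Let $G^*$ be the game in which the coalitions in $\E\cup\{C^*\}$ have their true
penalties and all others have default penalties. Finding the penalty of $C^*$ takes one membership
test. As $G^*$ differs from the default game on at most $n^2$ coalitions, we can remove their old
deficits from our list and insert the new ones. At most $n^2$ distinct values disappear, so this
gives the $R$ largest deficits of $G^*$ with their multiplicities. The following lemma shows that
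this answer is also correct for the true game.

\begin{lemma}\label{lem:shadow}
Let $C\ne C^*$ be a candidate. The coalitions that are neither candidates nor members of $\E$ have
at least $R$ distinct deficits larger than $g(C)-2$.
\end{lemma}
\begin{proof}
Some block $B$ is contained in one of $C$ and $C^*$, say $C^1$, and is disjoint from the other, say
$C^0$. For each of the $2^b-1$ proper subsets $P$ of the positive players of $B$, let $X_P$ consist of
$P$ and some $|P|+1$ negative players of $B$. Put
\[
Y_P=C^0\cup X_P,\qquad Y'_P=C^1\setminus X_P .
\]
Then $a(Y_P)=0$ and $a(Y'_P)=2$, so neither set is a candidate. The sets $Y_P$ have pairwise distinct
total tags, and so do the sets $Y'_P$. Discard every $P$ for which $Y_P$ or $Y'_P$ is in $\E$. At least
$2^b-n^2\ge2(R+n)$ choices remain, and for each of them
\[
d(\p,Y_P)+d(\p,Y'_P)\ \ge\ g(C)+g(C^*)-3-2/D\ >\ 2\,(g(C)-2).
\]
So one of the two deficits exceeds $g(C)-2$. We obtain $R+n$ coalitions, all of the form $Y_P$ or all
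of the form $Y'_P$, whose deficits exceed $g(C)-2$.

Suppose that these coalitions have fewer than $R$ distinct deficits, and choose one representative for
each deficit. Among the coalitions that were not chosen we can pick $S_1,\dots,S_{n+1}$. Let $S'_j$ be
the representative with the same deficit as $S_j$. Since $a(S_j)=a(S'_j)$, we have
\[
g(S_j)-g(S'_j)=\eps(S_j)-\eps(S'_j),\qquad j=1,\dots,n+1 .
\]
The $n+1$ vectors $\chi_{S_j}-\chi_{S'_j}$ lie in $\{0,\pm1\}^n$. By Cramer's rule, they satisfy a
non-trivial linear relation with integer coefficients $\lambda_j$, where $|\lambda_j|\le n!$. As $g$ is
additive, it follows that
\[
\sum_{j=1}^{n+1}\lambda_j\bigl(\eps(S_j)-\eps(S'_j)\bigr)=0 .
\]
The total tags are distinct, so the left-hand side is a combination of distinct powers of $1/D$ with
integer coefficients of absolute value at most $(n+1)\,n!=D/2$. The coefficient of $\eps(S_j)$ is
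$\lambda_j$, so not all coefficients vanish. But then the leading non-zero term is larger in absolute
value than the sum of all the others, because $(D/2)\sum_{i\ge1}D^{-i}<1$. This is a contradiction.
\end{proof}

The true game differs from $G^*$ only on candidates $C\ne C^*$, and in both games such a candidate has
deficit at most $g(C)-2$. By Lemma~\ref{lem:shadow}, this deficit is not among the $R$ largest in either
game. Hence the two games have the same $R$ largest deficits, with the same multiplicities.
\end{proof}

\subsection{Identifying the necessary subroutine}\label{sec:equiv}
Let $\G$ be a class of games for which coalition values, and a common denominator of all values, can be
computed in polynomial time. An instance of the {\em avoidance problem} for $\G$ consists of a game
$G\in\G$, a rational vector $\p\ge0$ with $p(I)\ge\nu(I)$, and coalitions $T_1,\dots,T_k$ such that
\[
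L=\operatorname{span}\{\chi_I,\chi_{T_1},\dots,\chi_{T_k}\}\ne\mathbb R^I .
\]
We say that $S$ is {\em outside} $L$ if $\chi_S\notin L$. The task is to find a coalition of largest
deficit under $\p$ among those outside $L$. We use the following result of Pashkovich~\cite{Pas}, which
is stated for general games in~\cite{KT}: {\em the nucleolus of a game can be computed in time polynomial
in $n$ and the bit length of the values, given a procedure that solves the avoidance problem for this game
whenever $\p$ is an imputation.}

An {\em amended game} is given by a game $G\in\G$ and an explicit list of non-empty coalitions whose values
are raised to specified rational numbers. Amending is harmless for the least core: a deficit oracle for $G$
gives one for the amended game, by comparing its answer with the listed coalitions.

\begin{theorem}\label{thm:equiv}
For every such class $\G$, the following statements are equivalent.
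\begin{itemize}
\item[(i)] The avoidance problem for $\G$ can be solved in polynomial time.
\item[(ii)] The nucleolus of an amended game can be computed in polynomial time.
\item[(iii)] One can decide in polynomial time whether a given imputation is the nucleolus of an amended
game.
\end{itemize}
\end{theorem}
\begin{proof}
Assume (i). To solve the avoidance problem for an amended game, solve it for $G$ and compare the answer with
the listed coalitions outside $L$. This is correct because values have only been raised. So (ii) follows from
the result quoted above. Clearly, (ii) implies (iii).

Assume (iii), and consider an instance of the avoidance problem with $I=\{1,\dots,n\}$. We may assume that no
$T_j$ equals $\emptyset$ or $I$. Let $Q$ be a common denominator of the entries of $\p$ and the values of $G$,
and put
\[
x_i=p_i+\frac{2^{i-1}}{2^nQ},\qquad i=1,\dots,n .
\]
The total perturbation is less than $1/Q$. Hence the deficits in $G$ under $\x$ are pairwise distinct, and the
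coalition $S^*$ that has the largest of them outside $L$ solves the instance. Let $\mu=d(\x,S^*)$. The residue
of the integer $-2^nQ\mu$ modulo $2^n$ is $\sum_{i\in S^*}2^{i-1}$, so it suffices to compute $\mu$.

Choose an integer $M$ of polynomial bit length such that $|d(\x,S)|<M$ for all $S$. For $-M<\theta<M$, amend
$G$ to a game $G_\theta$ as follows:
\begin{itemize}
\item the value of $I$ becomes $x(I)$;
\item the value of each $S\in\{T_j,\,I\setminus T_j\mid j=1,\dots,k\}$ becomes $x(S)+M$;
\item the value of each singleton $\{i\}$ outside $L$ becomes $\max\{\nu(\{i\}),\,x_i+\theta\}$.
\end{itemize}
No value decreases, and $\x$ is an imputation of $G_\theta$. We claim that $\x$ is the nucleolus of $G_\theta$ if
and only if $\theta\ge\mu$. Given the claim, binary search over the multiples of $1/(2^nQ)$ finds $\mu$ with
polynomially many applications of (iii).

Let $\veceta$ be the nucleolus of $G_\theta$. No deficit under $\x$ exceeds $M$. If $\eta(T_j)\ne x(T_j)$ for some
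$j$, then $T_j$ or its complement would have deficit larger than $M$ under $\veceta$. Hence $\veceta-\x$ is
orthogonal to $L$. Below we use Lemma~\ref{lem:compare} with $\F=\{S\mid\chi_S\in L\}$.

Suppose that $\theta\ge\mu$. Then all deficits outside $L$ under $\x$ are at most $\theta$. If $\veceta\ne\x$, then
$\eta_i<x_i$ for some $i$. The singleton $\{i\}$ is then outside $L$, and its deficit under $\veceta$ exceeds
$\theta$. This contradicts Lemma~\ref{lem:compare}, so $\veceta=\x$.

Suppose that $\theta<\mu$. Then $S^*$ is still the unique coalition of largest deficit outside $L$ under $\x$. Let
$\va$ be the orthogonal projection of $\chi_{S^*}$ onto $L^\perp$, so that $a(S^*)>0$ and $a(I)=0$. All entries of
$\x$ are positive, so for small $t>0$ the vector $\x+t\va$ is an imputation. It agrees with $\x$ on $\F$, and its
largest deficit outside $L$ is smaller than $\mu$. By Lemma~\ref{lem:compare}, $\x$ is not the nucleolus.
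\end{proof}

\section{Conclusions and future work}\label{sec:conclusion}
We have shown that the subroutine that makes the least core tractable does not make the nucleolus tractable. For
simple games it does not even allow us to improve on the trivial additive approximation, and for general games the
obstacle persists if the subroutine also counts the coalitions at polynomially many deficit levels.
Theorem~\ref{thm:equiv} takes the place of the meta-theorem of~\cite{EP}. It shows that any sufficient condition for
computing the nucleolus that survives amendments must imply efficient subspace avoidance. In this sense, the criterion
of~\cite{Pas,KT} is the most general one possible.

Our hard games are not weighted voting games, so the results do not bear on the pseudopolynomial algorithm
of~\cite{Pas}, or on approximating the nucleolus of those games. They do raise several questions. The games of
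Theorem~\ref{thm:count} are not simple, and we do not know whether a counting oracle of polynomial depth suffices for
simple games. Also, the matroids of Theorem~\ref{thm:matroid} are designed to conceal information. It would be
interesting to determine the complexity of the nucleolus of common basis games when both matroids are given by matrices,
and to find a similar separation for a class of games that is already studied in graph theory. A natural candidate is the
game in which a coalition wins if it is a vertex cover of a given perfect graph, where a deficit oracle is available
by~\cite{GLS}.

\end{document}
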